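\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\p}{\partial}
\newcommand{\Oe}{\Omega_e}
\newcommand{\T}{\mathrm{T}^2}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\eone}{\mathbf{e}_1}
\newcommand{\bom}{\boldsymbol{\omega}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{On the structural stability of steady subsonic Euler-Poisson flows:\\ a short proof by Clebsch potentials}
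\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Weng's theorem that one-dimensional subsonic Euler-Poisson flows persist under three-dimensional perturbations of the background charge, of the flow angles, Bernoulli's function and normal electric field at the inlet, and of the pressure at the exit. The momentum equations are integrated by Clebsch potentials. This writes the velocity as a gradient plus $\epsilon$ times a bounded field, and turns the problem into a fixed point equation for the linearized potential flow operator. The original assumptions of a low Mach number and a small electric field are not needed, and the velocity is obtained with one more derivative.
\end{abstract}

\begin{center}
\begin{minipage}{5.5in}
Mathematics Subject Classification: 35Q35; 35J57; 76G25.

\smallskip
Key words: Euler-Poisson system, subsonic flow, Clebsch potentials, structural stability.
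\end{minipage}
\end{center}

\section{Introduction}

Steady isentropic motion of the electrons in a unipolar semiconductor is described by the Euler-Poisson system
\begin{equation}\label{EP}
\begin{cases}
\Div(\rho\bu)=0,\\
\Div(\rho\bu\otimes\bu)+\nabla p(\rho)=\rho\nabla\varphi,\\
\Delta\varphi=\rho-b(x).
\end{cases}
\end{equation}
The unknowns are the density $\rho>0$, the velocity $\bu=(u_1,u_2,u_3)$ and the electrostatic potential $\varphi$. The background charge $b$ is given, and $p$ is a smooth function on $(0,\infty)$ with $p'>0$. A flow is subsonic if $|\bu|<c(\rho)=\sqrt{p'(\rho)}$. Its Bernoulli's function is
\[
B=\tfrac12|\bu|^2+h(\rho)-\varphi,\qquad\text{where } h'(\rho)=c^2(\rho)/\rho .
\]

Weng \cite[Theorem 3.1]{W1} proved that certain one-dimensional subsonic solutions of \eqref{EP} in a rectangular nozzle, with a low Mach number and a small electric field, are structurally stable. The flow angles, $B$ and the normal electric field are prescribed at the inlet, and the pressure and $\varphi$ at the exit. The purpose of this paper is to give a simpler proof of that theorem. The proof applies to every one-dimensional subsonic flow.

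Subsonic solutions with small data were constructed by Degond and Markowich in one dimension \cite{DM1} and for potential flows \cite{DM2}. Luo and Xin \cite{LX} analyzed the one-dimensional solutions in the phase plane. Bae, Duan and Xie \cite{BDX1} found a cancellation in the linearized potential flow equations which gives an energy estimate without any smallness of the background. It was later used for flows with vorticity in two dimensions \cite{BDX2} and under axial symmetry \cite{BW}.

We know of two methods for fully three-dimensional subsonic solutions of \eqref{EP} with vorticity. In \cite{W1} the equations are differentiated to produce a second order elliptic system for $(\ln\rho,\varphi)$, accompanied by transport equations for $B$ and the flow angles. That system has coefficients depending on the iterate and a coupled oblique condition at the inlet, and the smallness assumptions are used to solve it. The second method is Weng's deformation-curl-Poisson decomposition \cite{W2}; see also \cite{WYZ} and, for self-gravitating flows, \cite{Z}. There one transports $B$ and then solves a further transport equation, involving derivatives of $B$ and of the iterate, for one component of the vorticity. The other two components are recovered algebraically, and a div-curl system and a system for two potentials give the velocity. This method also covers nonisentropic flows. For related boundary conditions it already removes the smallness assumptions and gives equal regularity for all unknowns, so our contribution lies in the proof rather than in these two improvements.

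Let us explain the proof. As in the second method, we split the velocity into a gradient and a rotational part. However, the vorticity is given by a formula:
\[
\curl\bu=\epsilon\sum_{i=1}^3\nabla f_i\times\nabla g_i .
\]
Here $\epsilon$ is the size of the perturbation, the $f_i$ are the inlet data carried along the streamlines, $g_1$ is the travel time from the inlet, and $(g_2,g_3)$ is the point of entry. The three momentum equations and the three inlet conditions on the fluid then become the two identities $B=B_0+\epsilon f_1$ and $\bu=\nabla\psi+\epsilon\bw$, with $\psi=0$ at the inlet. Every transported quantity carries the factor $\epsilon$, so none of them has to be linearized and crude bounds suffice. The remaining nonlinear terms are quadratic and contain no derivatives of $\bu$ or $\rho$. One fixed linear operator is inverted, and the fixed point equation is equivalent to the original problem by construction.

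Several ingredients are borrowed. Representations of the velocity by transported potentials go back to Clebsch \cite{Cl} and Weber \cite{We}, and the travel time is Lighthill's drift function \cite{Li}. The fact that such a representation loses no derivative, once a gradient is discarded, underlies Constantin's local existence proof for unsteady incompressible flows \cite{Co}. Iterating between transport from the inlet and reconstruction of the velocity is the approach of Alber \cite{Al}. The cancellation in \eqref{energy} is that of \cite{BDX1}, and the reflection across the walls follows \cite{W1}. No result of these papers is invoked: we use only the two textbook facts (E) and (T) below.

Section 2 contains the Clebsch formulation and the background solutions. The stability theorem is stated and proved in Section 3. The appendix recalls why (E) and (T) hold.

\section{Preliminary}

Let $\T=(\mathbb{R}/2\mathbb{Z})^2$ and $\Oe=[0,1]\times\T$, with inlet $\Gamma_0=\{x_1=0\}$ and exit $\Gamma_1=\{x_1=1\}$. Fix $\alpha\in(0,1)$. We write $\eone=(1,0,0)$, and $\|F\|_k=\sum_{|m|\le k}\|\p^mF\|_{C^{0,\alpha}}$ for the norm of $C^{k,\alpha}$ on $\Oe$ or on $\T$. The following classical facts on scalar linear equations hold for every integer $k\ge1$.

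\begin{itemize}
\item[(E)] Let $a$ be a diagonal matrix whose diagonal entries are smooth and positive on $\Oe$, and let $\{\Gamma_D,\Gamma_N\}=\{\Gamma_0,\Gamma_1\}$. For $F\in C^{k-1,\alpha}$ and $G\in C^{k,\alpha}$, the problem
\[
\Div(a\nabla\psi)=F,\qquad \psi|_{\Gamma_D}=0,\qquad \p_1\psi|_{\Gamma_N}=G
\]
has a unique solution in $C^{k+1,\alpha}$, and $\|\psi\|_{k+1}\le C(\|F\|_{k-1}+\|G\|_k)$.

\item[(T)] Let $\|\bu\|_k\le M$ and $u_1\ge1/M$. For $F,G\in C^{k,\alpha}$, the problem
\[
\bu\cdot\nabla f=F,\qquad f|_{\Gamma_0}=G
\]
has a unique $C^1$ solution, and $\|f\|_k\le C(M)(\|F\|_k+\|G\|_k)$.
\end{itemize}

\subsection{A Clebsch formulation for Euler-Poisson equations}

When $\Div(\rho\bu)=0$, the momentum equations in \eqref{EP} are equivalent to
\begin{equation}\label{mom}
\bu\times\curl\bu=\nabla B.
\end{equation}
Given constants $B_0,\epsilon$ and functions $B^{in},\beta_2^{in},\beta_3^{in}\in C^{3,\alpha}(\T)$, we integrate \eqref{mom} under the inlet conditions
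\begin{equation}\label{inlet}
B=B_0+\epsilon B^{in},\qquad \frac{u_2}{u_1}=\epsilon\beta_2^{in},\qquad \frac{u_3}{u_1}=\epsilon\beta_3^{in}\qquad\text{on }\Gamma_0 .
\end{equation}

Let $\bu\in C^{2,\alpha}(\Oe)$ be any vector field with $u_1>0$. By (T), we may define its Clebsch potentials $\bff=(f_1,f_2,f_3)$ and $\bg=(g_1,g_2,g_3)$, of class $C^{2,\alpha}$, by
\begin{equation}\label{fg}
\begin{cases}
\bu\cdot\nabla\bff=0, & \bff|_{\Gamma_0}=(B^{in},\,u_1\beta_2^{in},\,u_1\beta_3^{in}),\\
\bu\cdot\nabla\bg=\eone, & \bg|_{\Gamma_0}=(0,x_2,x_3).
\end{cases}
\end{equation}
The second line means that $\bg-\bx$ is the periodic solution of $\bu\cdot\nabla(\bg-\bx)=\eone-\bu$ vanishing on $\Gamma_0$. In particular $\nabla\bg$ is defined on $\Oe$. Applying (E) to each component, we define $\bA\in C^{3,\alpha}(\Oe)$ by
\begin{equation}\label{A}
\begin{cases}
-\Delta\bA=\bom:=\sum_{i=1}^3\nabla f_i\times\nabla g_i & \text{in }\Oe,\\
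A_1=0,\quad \p_1A_2=f_3,\quad \p_1A_3=-f_2 & \text{on }\Gamma_0,\\
\p_1A_1=A_2=A_3=0 & \text{on }\Gamma_1,
\end{cases}
\end{equation}
and we put $\bw=\curl\bA$. We write $\bff[\bu]$ and $\bw[\bu]$ to show the dependence on $\bu$.

\begin{lemma}\label{clebsch}
Let $\bu\in C^{2,\alpha}(\Oe)$ with $u_1>0$, and let $B\in C^1(\Oe)$. Then \eqref{mom} and \eqref{inlet} hold if and only if
\begin{equation}\label{rep}
B=B_0+\epsilon f_1[\bu],\qquad \bu=\nabla\psi+\epsilon\bw[\bu]
\end{equation}
for some $\psi\in C^{3,\alpha}(\Oe)$ vanishing on $\Gamma_0$.
\end{lemma}

\begin{proof}
Since $\Div\bom=0$, the function $\Div\bA$ is harmonic. It vanishes on $\Gamma_1$. On $\Gamma_0$ the boundary values of $\bg$ give $\omega_1=\p_2f_3-\p_3f_2$, while $A_1=0$ gives $\p_1^2A_1=-\omega_1$. Hence
\[
\p_1\Div\bA=-\omega_1+\p_2f_3-\p_3f_2=0\qquad\text{on }\Gamma_0 .
\]
By (E), $\Div\bA=0$, and so $\curl\bw=-\Delta\bA=\bom$. Now \eqref{fg} and the inlet conditions in \eqref{A} yield
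\begin{equation}\label{w}
\begin{gathered}
\bu\times\curl\bw=\sum_{i=1}^3\big[(\bu\cdot\nabla g_i)\nabla f_i-(\bu\cdot\nabla f_i)\nabla g_i\big]=\nabla f_1\quad\text{in }\Oe,\\
w_j=f_j=u_1\beta_j^{in}\quad\text{on }\Gamma_0,\qquad j=2,3 .
\end{gathered}
\end{equation}
Thus \eqref{rep} implies \eqref{mom} and \eqref{inlet}.

Conversely, assume \eqref{mom} and \eqref{inlet}. Then $\bu\cdot\nabla B=0$, so $B=B_0+\epsilon f_1$ by (T). By \eqref{w}, the field $\bz=\bu-\epsilon\bw$ satisfies $\bu\times\curl\bz=0$ in $\Oe$ and $z_2=z_3=0$ on $\Gamma_0$. Therefore $\curl\bz=\lambda\bu$, where $\lambda=(\p_2z_3-\p_3z_2)/u_1$ is of class $C^1$ and vanishes on $\Gamma_0$. Taking the divergence gives $\bu\cdot\nabla\lambda+\lambda\Div\bu=0$. Every streamline starts on $\Gamma_0$, so $\lambda=0$ and $\curl\bz=0$. Since $z_2=z_3=0$ on $\Gamma_0$, it follows that $\bz=\nabla\psi$ with $\psi=\int_0^{x_1}z_1(t,x_2,x_3)\,dt$.
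\end{proof}

\begin{remark}
The classical Clebsch field $\sum f_i\nabla g_i$ also satisfies \eqref{w}, but it has one derivative fewer than $\bu$. The field $\bw$ has the same curl and the same tangential components at the inlet, and it is as regular as $\bu$.
\end{remark}

\subsection{Background solutions}

Fix a constant $b_0>0$. By a background solution we mean a smooth triple $(\rho_0,u_0,\varphi_0)(x_1)$ on $[0,1]$ with
\begin{equation}\label{bg}
(\rho_0u_0)'=0,\qquad (\rho_0u_0^2+p(\rho_0))'=\rho_0\varphi_0',\qquad \varphi_0''=\rho_0-b_0,\qquad \varphi_0(1)=0,
\end{equation}
and
\begin{equation}\label{sub}
\rho_0>0,\qquad 0<u_0<c(\rho_0)\qquad\text{on }[0,1].
\end{equation}
Its Bernoulli's function $B_0=\frac12u_0^2+h(\rho_0)-\varphi_0$ is constant. We put $E_I=\varphi_0'(0)$.

\begin{remark}
The backgrounds in \cite{W1} are subsonic solutions from \cite{LX} for which $(\rho_0,\varphi_0')$ lies on a trajectory tending to $(b_0,0)$, and for which $u_0$ and $\varphi_0'$ are small. All of them satisfy \eqref{bg} and \eqref{sub}.
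\end{remark}

\section{Structural stability of background solutions}

Fix a background solution and let $b=b_0+\epsilon\tilde b(x)$. The problem posed in \cite{W1} is to solve \eqref{EP} in the nozzle $\Omega=[0,1]^3$ with the inlet conditions \eqref{inlet}, the conditions
\begin{equation}\label{ends}
\begin{cases}
\p_1\varphi=E_I+\epsilon E^{in}(x_2,x_3) & \text{on }x_1=0,\\
\rho=\rho_0(1)e^{\epsilon s_e(x_2,x_3)},\quad \varphi=0 & \text{on }x_1=1,
\end{cases}
\end{equation}
and the wall conditions
\begin{equation}\label{wall}
u_j=\p_j\varphi=0\qquad\text{on }x_j\in\{0,1\},\quad j=2,3 .
\end{equation}
Since $p'>0$, prescribing the exit density is the same as prescribing the exit pressure. For $p=\rho^\gamma/\gamma$ the condition reads $p=\frac1\gamma e^{\gamma(\ln\rho_0(1)+\epsilon s_e)}$, which is the form used in \cite{W1}.

\subsection{Extension to the domain $\Oe=[0,1]\times\T$}

As in \cite{W1}, the data are reflected across the walls and continued with period $2$, and the regularity hypotheses are placed on the extended data. This incorporates the compatibility conditions at the walls. The extended data are \emph{symmetric} in the following sense: $B^{in},E^{in},s_e,\tilde b$ are even in $x_2$ and in $x_3$, while $\beta_j^{in}$ is odd in $x_j$ and even in the other variable. We solve the problem on $\Oe$ for arbitrary periodic data, and obtain \eqref{wall} for symmetric data from uniqueness.

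\subsection{Main results}

\begin{theorem}\label{main}
Let $(\rho_0,u_0,\varphi_0)$ be any background solution. Let $\beta_2^{in},\beta_3^{in},B^{in},E^{in},s_e\in C^{3,\alpha}(\T)$ and $\tilde b\in C^{1,\alpha}(\Oe)$. There are positive constants $\epsilon_0,\delta_0,C$, depending only on $p$, $\alpha$, the background solution and these data, such that the following holds for $0<\epsilon<\epsilon_0$.
\begin{enumerate}
\item[\rm(i)] The problem \eqref{EP}, \eqref{inlet}, \eqref{ends} has a subsonic solution $(\bu,\rho,\varphi)\in C^{3,\alpha}(\Oe)^5$ with
\begin{equation}\label{est}
\|\bu-u_0\eone\|_3+\|\rho-\rho_0\|_3+\|\varphi-\varphi_0\|_3\le C\epsilon .
\end{equation}
\item[\rm(ii)] It is the only solution in $C^{2,\alpha}(\Oe)^5$ with $\|\bu-u_0\eone\|_2+\|\rho-\rho_0\|_2\le\delta_0$.
\item[\rm(iii)] If the data are symmetric, it satisfies the wall conditions \eqref{wall}.
\end{enumerate}
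\end{theorem}

\begin{remark}
This contains \cite[Theorem 3.1]{W1}, where the velocity is estimated in $C^{2,\alpha}$. Uniqueness there is obtained in a ball of radius $O(\epsilon)$ about the background, whereas $\delta_0$ does not depend on $\epsilon$. Some restriction of the class is unavoidable, because $(-\bu,\rho,\varphi)$ is a subsonic solution with the same boundary data.
\end{remark}

We first rewrite the problem. By (E), there is $\varphi_*\in C^{3,\alpha}(\Oe)$ with $\Delta\varphi_*=-\tilde b$, $\p_1\varphi_*|_{\Gamma_0}=E^{in}$ and $\varphi_*|_{\Gamma_1}=0$. Put
\[
\bu=u_0\eone+\bv,\qquad \rho=\rho_0+r,\qquad \varphi=\varphi_0+\epsilon\varphi_*+\Phi,
\]
and let $\bW=(\bv,r)$, with $\|\bW\|_k=\|\bv\|_k+\|r\|_k$. Fix $\delta_1\in(0,1]$ so small that $\|\bW\|_2\le\delta_1$ implies
\begin{equation}\label{near}
u_1\ge\tfrac12\min u_0,\qquad \rho\ge\tfrac12\min\rho_0,\qquad |\bu|<c(\rho).
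\end{equation}
The field $u_0\eone$ is the gradient of $\int_0^{x_1}u_0$, so it can be absorbed into $\nabla\psi$ in \eqref{rep}. By Lemma \ref{clebsch}, a $C^{2,\alpha}$ triple $(\bu,\rho,\varphi)$ with $\|\bW\|_2\le\delta_1$ therefore solves \eqref{EP}, \eqref{inlet}, \eqref{ends} if and only if, for some $\psi\in C^{3,\alpha}(\Oe)$,
\begin{equation}\label{lin}
\begin{cases}
\bv-\nabla\psi=\bF_1,\\
u_0v_1+h'(\rho_0)r-\Phi=F_2,\\
\Div(\rho_0\bv+u_0r\eone+\bF_3)=0,\\
\Delta\Phi=r,\\
\psi=\p_1\Phi=0\ \text{ on }\Gamma_0,\qquad r=F_4,\ \ \Phi=0\ \text{ on }\Gamma_1,
\end{cases}
\end{equation}
where $F=(\bF_1,F_2,\bF_3,F_4)=F(\bW)$ is given by
\begin{equation}\label{F}
\begin{cases}
\bF_1=\epsilon\bw[\bu],\\
F_2=\epsilon(f_1[\bu]+\varphi_*)-\frac12|\bv|^2-r^2\int_0^1(1-t)h''(\rho_0+tr)\,dt,\\
\bF_3=r\bv,\\
F_4=\rho_0(1)(e^{\epsilon s_e}-1).
\end{cases}
\end{equation}
Indeed, the first two lines of \eqref{lin} are the identities \eqref{rep}, with $h(\rho_0+r)$ expanded by Taylor's formula. The third is the continuity equation and the fourth is the Poisson equation.

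\subsection{Proof of Theorem \ref{main}}

Throughout, $0<\epsilon\le1$, and the constants $C$ depend only on the quantities listed in the theorem.

\medskip\noindent
\textbf{Step 1. The linear problem.} Let $k\in\{1,3\}$ and let $F\in C^{k,\alpha}$ be arbitrary. We claim that \eqref{lin} has a unique solution with $\bW\in C^{k,\alpha}$ and $\psi,\Phi\in C^{k+1,\alpha}$, and that the linear map $S:F\mapsto\bW$ satisfies
\begin{equation}\label{S}
\|SF\|_k\le C\|F\|_k .
\end{equation}

Put $\kappa=1/h'(\rho_0)=\rho_0/c^2(\rho_0)$ and $a=\diag(\rho_0-\kappa u_0^2,\rho_0,\rho_0)$. The matrix $a$ is positive definite by \eqref{sub}. The first two lines of \eqref{lin} say that
\[
\bv=\nabla\psi+\bF_1,\qquad r=\kappa(\Phi-u_0\p_1\psi)+\sigma,\qquad\text{where }\sigma=\kappa(F_2-u_0\bF_1\cdot\eone).
\]
The rest of \eqref{lin} then becomes
\begin{equation}\label{pot}
\begin{cases}
\Div(a\nabla\psi)+\p_1(\kappa u_0\Phi)=-\Div(\rho_0\bF_1+u_0\sigma\eone+\bF_3),\\
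\Delta\Phi-\kappa(\Phi-u_0\p_1\psi)=\sigma,\\
\p_1\psi=(\sigma-F_4)/(\kappa u_0)\quad\text{on }\Gamma_1,
\end{cases}
\end{equation}
for $(\psi,\Phi)$ in the space
\[
X=\{(\psi,\Phi)\in C^{k+1,\alpha}(\Oe)^2:\ \psi=\p_1\Phi=0\text{ on }\Gamma_0,\ \ \Phi=0\text{ on }\Gamma_1\}.
\]
The left side of \eqref{pot} is a bounded operator $L:X\to C^{k-1,\alpha}(\Oe)^2\times C^{k,\alpha}(\T)$. Without the terms $\p_1(\kappa u_0\Phi)$ and $\kappa(\Phi-u_0\p_1\psi)$, it decouples and is an isomorphism by (E). These two terms are bounded maps from $X$ into $C^{k,\alpha}$, hence compact maps into $C^{k-1,\alpha}$. By the Fredholm alternative, $L$ is an isomorphism provided it is injective.

Suppose that $L(\psi,\Phi)=0$. Multiply the two equations by $\psi$ and $\Phi$ respectively and integrate by parts. There are no boundary terms, because $\psi=\p_1\Phi=0$ on $\Gamma_0$ and $\p_1\psi=\Phi=0$ on $\Gamma_1$. We get
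\begin{equation}\label{energy}
\begin{aligned}
\int_{\Oe}\big(a\nabla\psi\cdot\nabla\psi+\kappa u_0\Phi\,\p_1\psi\big)\,dx&=0,\\
\int_{\Oe}\big(|\nabla\Phi|^2+\kappa\Phi^2-\kappa u_0\Phi\,\p_1\psi\big)\,dx&=0 .
\end{aligned}
\end{equation}
The mixed terms cancel in the sum, so $\Phi=0$ and $\nabla\psi=0$, whence $\psi=0$. Thus $L$ is an isomorphism. The right side of \eqref{pot} has norm at most $C\|F\|_k$ in the target space, and the claim follows.

\medskip\noindent
\textbf{Step 2. Estimates of $\bff$ and $\bw$.} If $\|\bW\|_3\le\delta_1$, then \eqref{near} and (T) bound $\|\bff\|_3$ and $\|\nabla\bg\|_2$, and hence $\|\bom\|_2$. Then (E) bounds $\|\bA\|_4$, so
\begin{equation}\label{high}
\|\bff[\bu]\|_3+\|\bw[\bu]\|_3\le C .
\end{equation}

Next let $\|\bW\|_2,\|\tilde\bW\|_2\le\delta_1$, and mark with a tilde the quantities belonging to $\tilde\bW$. By (T), the gradients of $\bff,\bg,\tilde\bff,\tilde\bg$ are bounded in $C^{1,\alpha}$. Moreover
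\[
\bu\cdot\nabla(\bff-\tilde\bff)=(\tilde\bv-\bv)\cdot\nabla\tilde\bff,\qquad
\bu\cdot\nabla(\bg-\tilde\bg)=(\tilde\bv-\bv)\cdot\nabla\tilde\bg,
\]
with inlet values $(v_1-\tilde v_1)(0,\beta_2^{in},\beta_3^{in})$ and $0$ respectively. So (T) with $k=1$ gives $\|\bff-\tilde\bff\|_1+\|\bg-\tilde\bg\|_1\le C\|\bv-\tilde\bv\|_1$, and hence $\|\bom-\tilde\bom\|_0\le C\|\bv-\tilde\bv\|_1$. Applying (E) with $k=1$ to $\bA-\tilde\bA$, we obtain
\begin{equation}\label{low}
\|\bff[\bu]-\bff[\tilde\bu]\|_1+\|\bw[\bu]-\bw[\tilde\bu]\|_1\le C\|\bW-\tilde\bW\|_1 .
\end{equation}

\medskip\noindent
\textbf{Step 3. Existence.} Define $\Lambda\bW=SF(\bW)$ for $\|\bW\|_2\le\delta_1$. In \eqref{F}, the terms $\bw$, $f_1$ and $\varphi_*$ are multiplied by $\epsilon$. The term $F_4$ is independent of $\bW$ and satisfies $\|F_4\|_3\le C\epsilon$. Each remaining term is a product of two components of $\bW$ with a smooth function of $(x_1,r)$. Since $C^{k,\alpha}$ is an algebra, \eqref{S}, \eqref{high} and \eqref{low} give a constant $C_1\ge1$ such that, for all $\delta\le\delta_1$,
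\begin{align}
\|\Lambda\bW\|_3&\le C_1(\epsilon+\delta^2) &&\text{if }\|\bW\|_3\le\delta,\label{into}\\
\|\Lambda\bW-\Lambda\tilde\bW\|_1&\le C_1(\epsilon+\delta)\|\bW-\tilde\bW\|_1 &&\text{if }\|\bW\|_2,\|\tilde\bW\|_2\le\delta.\label{contr}
\end{align}
Choose $\delta_0=\min\{\delta_1,1/(4C_1)\}$ and $\epsilon_0=\delta_0/(2C_1)$. For $\epsilon<\epsilon_0$ we have $C_1(\epsilon+\delta_0)\le\frac12$, so by \eqref{contr}
\begin{equation}\label{half}
\|\Lambda\bW-\Lambda\tilde\bW\|_1\le\tfrac12\|\bW-\tilde\bW\|_1\qquad\text{if }\|\bW\|_2,\|\tilde\bW\|_2\le\delta_0 .
\end{equation}
Let $\delta=2C_1\epsilon\le\delta_0$ and $\Xi=\{\bW:\|\bW\|_3\le\delta\}$. Since $C_1(\epsilon+\delta^2)\le\frac12\delta+\frac14\delta$, \eqref{into} shows that $\Lambda(\Xi)\subset\Xi$. By the Arzel\`a-Ascoli theorem, $\Xi$ is closed in $C^{1,\alpha}$. Hence, by \eqref{half}, $\Lambda$ has a fixed point $\bW\in\Xi$.

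Together with the functions $\psi,\Phi\in C^{4,\alpha}$ of Step 1, this fixed point satisfies \eqref{lin} and \eqref{F}. So $(\bu,\rho,\varphi)$ solves \eqref{EP}, \eqref{inlet}, \eqref{ends}, and it is subsonic by \eqref{near}. Finally (E) gives $\|\Phi\|_3\le C\|r\|_1\le C\epsilon$, and \eqref{est} follows. This proves (i).

\medskip\noindent
\textbf{Step 4. Uniqueness and the wall conditions.} Any solution in the class described in (ii) satisfies \eqref{lin} and \eqref{F}. By the uniqueness in Step 1 with $k=1$, its pair $(\bv,r)$ is a fixed point of $\Lambda$, and by \eqref{half} it equals $\bW$. By (E), $\varphi$ is determined by $\rho$. This proves (ii).

Suppose that the data are symmetric and let $j\in\{2,3\}$. Replacing $x_j$ by $-x_j$ and $u_j$ by $-u_j$ gives a solution with the same data and the same norms, which by (ii) is the same solution. Hence $u_j$ and $\p_j\varphi$ are odd in $x_j$. As they have period $2$, they vanish at $x_j=0$ and $x_j=1$. This proves (iii). \qed

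\section{Appendix}

We recall the standard arguments for (E) and (T).

For (E), uniqueness follows on multiplying the homogeneous equation by $\psi$ and integrating by parts. The boundary components $\Gamma_0$ and $\Gamma_1$ are disjoint closed surfaces, so near each boundary point the problem is a pure Dirichlet or a pure Neumann problem. The local Schauder estimates (\cite{ADN}, \cite[Chapter 6]{GT}) give the stated bound with an additional term $C\sup|\psi|$, which is removed by uniqueness and compactness. For smooth data, the Lax-Milgram theorem in $\{\psi\in H^1(\Oe):\psi|_{\Gamma_D}=0\}$ and elliptic regularity give a smooth solution. General data are handled by mollifying them and using the bound.

For (T), let $Y(t;x)$, $0\le t\le1$, be the streamline through $x$, parametrized by its first coordinate:
\[
\p_tY=(\bu/u_1)(Y),\qquad Y(x_1;x)=x .
\]
Differentiating this equation up to $k$ times and applying Gronwall's inequality bounds $Y$ in $C^{k,\alpha}$, jointly in $(t,x)$, in terms of $M$. The unique solution is
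\[
f(x)=G(Y(0;x))+\int_0^{x_1}(F/u_1)(Y(t;x))\,dt,
\]
and the estimate follows from the chain rule.

\end{document}
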